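\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmks}[equation]{Remarks}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\hX}{\hat X}
\newcommand{\Smin}{S^{\rm min}}
\newcommand{\Stor}{S^{\rm tor}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bF}{\mathbf F}
\newcommand{\sE}{\mathsf E}
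\newcommand{\sT}{\mathsf T}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Imm}{Im}

\title{Chern classes of automorphic vector bundles on minimal compactifications: existence and Galois invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every Shimura variety, the $\ell$-adic Chern classes of canonical extensions of automorphic vector bundles have unique lifts to the minimal compactification which are Hecke eigenclasses for the volume character and are fixed by an open subgroup of a given decomposition group away from $\ell$. For Hodge type these are the classes of Esnault and Harris. We determine exactly which lifts are independent of the place, or equivalently are invariant under a global Galois group. For the Hodge bundle on a Siegel variety of genus $g$, the class $c_n$, $1\le n\le g$, has this property if and only if $n\le 2$.
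\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $S$ be a Shimura variety of neat level, with datum $(G,X)$, reflex field $E$ and compact dual $\hX$. Let $\varphi\colon\Stor\to\Smin$ be the map from a smooth toroidal compactification to the minimal one. An equivariant bundle $\cE$ on $\hX$ gives an automorphic bundle on $S$, with a canonical extension $[\cE]^{\rm can}$ to $\Stor$. Put $A=CH^*(\hX_{\Qbar})_\QQ$. By Mumford's work \cite{Mum77} there is a ring homomorphism
\[
\theta\colon A\to H^{2*}(\Stor,\QQ(*)),\qquad \theta(c_n(\cE))=c_n([\cE]^{\rm can}).
\]
A \emph{lift} of $\xi\in A$ is a cohomology class on $\Smin$ whose pullback is $\theta(\xi)$.

The bundles $[\cE]^{\rm can}$ rarely descend to $\Smin$, but Goresky and Pardon \cite{GP02} constructed lifts with complex coefficients. For $S$ of Hodge type and each prime $p\ne\ell$, Esnault and Harris \cite{EH19} used Scholze's Hodge--Tate period map to construct $\ell$-adic lifts invariant under a $p$-adic Galois group, and they indicated the extension to abelian type. They left open whether these lifts depend on $p$, and whether they are invariant under the absolute Galois group $G_E$ of $E$.

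We remove the hypothesis on the type and answer both questions.

\begin{thm}[Section~\ref{sec:ladic}]\label{thm:A}
Let $S$ be any Shimura variety, $\ell$ a prime, and $w\nmid\ell$ a finite place of $\Qbar$, with decomposition group $D_w\subset G_E$. Each $\xi\in A^n$ has exactly one lift
\[
c_w(\xi)\in H^{2n}(\Smin_{\Qbar},\QQ_\ell(n))
\]
which lies in the eigenspace for the volume character of the Hecke algebra and is fixed by an open subgroup of $D_w$. The map $c_w$ is a ring homomorphism, it is contravariant for change of level and of Shimura datum, and $\sigma c_w(\xi)=c_{\sigma w}(\sigma\xi)$ for $\sigma\in G_E$.
\end{thm}

The volume character sends a Hecke operator to its degree. Any finite set of primes may be omitted from the Hecke algebra. The classes $c_w(c_n(\cE))$ satisfy the Whitney formula, and they are fixed by all of $D_w$ if $\cE$ is defined over $E$. By uniqueness they are the classes of \cite{EH19} whenever those are defined. We use $\QQ_\ell$-coefficients throughout, and do not extend the integrality proved in \cite{EH19} at pro-$p$ level.

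To describe the dependence on $w$, assume that $G^{\rm ad}$ is $\QQ$-simple; for products see Remarks~\ref{rmks}. A proper rational boundary component $F$ comes with a self-dual homogeneous cone $C_F$ and an embedding of compact duals $\hat Y_F\times\hat F\subset\hX$, where $Y_F$ is the tube domain over $C_F$. Let $C^1_F\subset C_F$ be an orbit of the group of automorphisms of determinant one. Let $\vartheta$ be the component of the Maurer--Cartan form of ${\rm Aut}(C_F)$ in the $(-1)$-eigenspace of a Cartan involution. The Lie algebra of ${\rm Aut}(C_F)$ acts on the fibre, at the vertex of the cone, of any homogeneous bundle $\cW$ on $\hat Y_F$. There is a linear map $b$ from $H^*(\hat Y_F,\QQ)$ to the invariant forms on $C_F^1$ such that
\[
b(1)=0,\qquad b(ch_j(\cW))=\tr_\cW(\vartheta^{2j-1})\quad(j\ge1),
\]
and $b$ kills products of classes of positive degree (Lemma~\ref{lem:borel}). These are the forms which define Borel's regulator. We put
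\[
\tau_F(\xi)=(b\otimes\id)\big(\xi|_{\hat Y_F\times\hat F}\big)\in\Omega^*(C^1_F)\otimes H^*(\hat F,\QQ).
\]

\begin{thm}[Section~\ref{sec:compare}]\label{thm:B}
Assume that $G^{\rm ad}$ is $\QQ$-simple. For $\xi\in A^n$ and any $\ell$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] Some $\ell$-adic lift of $\xi$ is fixed by an open subgroup of $G_E$.
\item[\rm(b)] The class $c_w(\xi)$ does not depend on $w$.
\item[\rm(c)] Some lift of $\xi$ in $H^{2n}(\Smin(\CC),\QQ(n))$ is a Hodge class.
\item[\rm(d)] $\tau_F(\xi)=0$ for every proper rational boundary component $F$.
\end{itemize}
If they hold, then for all $\ell$ and $w$ the class $c_w(\xi)$ is the image of the Hodge class in {\rm(c)}, and it is fixed by the stabilizer of $\xi$ in $G_E$. If they fail, the $c_w(\xi)$ form an $\ell$-adically unbounded set. In particular they depend on the residue characteristic of $w$, even up to Galois conjugation.
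\end{thm}

\begin{cor}\label{cor:C}
{\rm(i)} For $G^{\rm ad}$ $\QQ$-simple, the homomorphism $c_w$ is independent of $w$ if and only if every $C_F$ is a half-line or a Lorentz cone of odd dimension.

{\rm(ii)} Let $S$ be a Siegel variety of genus $g$, write $A=R_g$, and let $ch_j$ and $\lambda_n$ be the Chern character and Chern classes of the Hodge bundle. A homogeneous polynomial $f(ch_1,ch_3,\dots)$ satisfies {\rm(a)--(d)} if and only if $\partial f/\partial ch_j$ vanishes in $R_{g-j}$ for every odd $j$ with $3\le j\le g$. In particular, for $3\le n\le g$, no $\ell$-adic lift of $\lambda_n$ is invariant under the Galois group of any number field.
\end{cor}

Two cases of this phenomenon were known. Looijenga \cite{Loo17} showed that the Goresky--Pardon lifts lie in $\Fil^n$, and used Borel's classes on the cone to find nonsplit extensions of Hodge structures for Siegel varieties in the stable range. Related results were announced by Nair \cite{Nai14}. For Hilbert modular varieties, Caspar \cite{Cas07} and Silliman \cite{Sil20} showed that the obstruction for first Chern classes is a Kummer class of units, in both the Hodge and the \'etale realization. Silliman also stated a conjecture which would imply that the classes of \cite{EH19} are not always $G_\QQ$-invariant in the Siegel case. Corollary~\ref{cor:C} proves this consequence unconditionally. In characteristic $p$, by contrast, the $\lambda_n$ lift to the Chow ring of the minimal compactification \cite{GL19}.

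\medskip

The proofs use no $p$-adic geometry. In Section~\ref{sec:motives} we attach to each term of a hypercover of $\Smin$ an exact category of degenerating Higgs bundles, whose $K$-theory is free over $K(\Qbar)$. This places lifts of $\xi$ in a mixed Tate motive whose first extension class is a unit. The class $c_w(\xi)$ is the Frobenius fixed vector in this motive. The theorems of Borel and Soul\'e then reduce Galois invariance to the reality of a lift $c_\infty(\xi)$, built in Section~\ref{sec:arch} by a variant of the constructions of \cite{GP02,Loo17}. That (d) is sufficient for reality is a computation with invariant forms. That it is necessary follows from the equidistribution of expanding horospheres. Uniqueness rests on a description of the volume eigenspace, given in Appendix~\ref{sec:app}.

\section{Generalities on automorphic bundles and compactifications}

\subsection{Automorphic bundles}

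As in \cite[\S1.1]{EH17}, the maximal $\RR$-split torus in the centre of $G$ is taken to be $\QQ$-split. This is the usual convention for defining automorphic bundles, and it does not restrict $G^{\rm ad}$. Varieties are over $\Qbar\subset\CC$ unless stated otherwise. Toroidal compactifications are smooth and projective, with simple normal crossing boundary.

Let $D$ be a component of $X$. Then $A_\CC$ is the algebra of invariant forms on $D$, and $\theta(\xi)$ is the class of the current defined by the form attached to $\xi$ \cite[Theorems 1.4, 3.1]{Mum77}. The map $\theta$ is injective. It is compatible with change of fan, level and Shimura datum and with translation by $G(\mathbf A_f)$, and its $\ell$-adic version is $G_E$-equivariant \cite{Har89,Mil90}. By \cite[Proposition 8.2.5]{Del74},
\begin{equation}\label{eq:ker}
\ker\big(\varphi^*\colon H^{2n}(\Smin)(n)\to H^{2n}(\Stor)(n)\big)=W_{-1}.
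\end{equation}

For a representation $V$ of $G^{\rm ad}$ over $\Qbar$, let $\gr^iV$ be the graded pieces of the Hodge filtration of the constant bundle $V$ on $\hX$.

\begin{lem}\label{lem:gen}
The classes $ch_n(\gr^iV)$ generate the algebra $A$.
\end{lem}

\begin{proof}
Let $\mathfrak t$ be the rational cocharacter space of a maximal torus of $G^{\rm ad}$, let $\mu\in\mathfrak t$ be the Hodge cocharacter, and let $M$ be its centralizer. Then $A$ is a quotient of $\QQ[\mathfrak t]^{W_M}$. The class $ch_n(\gr^iV)$ is the image of $\sum\lambda^n/n!$, summed over the weights of $V$ with a fixed value on $\mu$. The graded subalgebra generated by these sums contains the functions $x\mapsto\tr_V((x+\mu)^n)$. It therefore contains $x\mapsto P(x+\mu)$ for all $P\in\QQ[\mathfrak t]^{W_G}$. The stabilizer of $\mu$ is $W_M$, so $\mathfrak t/W_M\to\mathfrak t/W_G$ is \'etale at $\mu$. Hence our graded subalgebra surjects onto the cotangent space of $\mathfrak t/W_M$ at $0$, and is everything.
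\end{proof}

\subsection{Boundary components}

A component of $S(\CC)$ is $\Gamma\backslash D$, with $\Gamma$ a neat arithmetic subgroup of $G^+=G^{\rm ad}(\RR)^+$. Its minimal compactification is $\Gamma\backslash D^*$. Here $D^*$ is the union of the rational boundary components $F\subset\bar D\subset\hX$, including $D$, with the Satake topology. Write $F'\le F$ if $F'\subset\bar F$, and put ${\rm St}(F)=\bigcup_{F'\ge F}F'$. Let $P_F\subset G^+$ be the normalizer of $F$, let $R_F$ be its unipotent radical, and let $U_F\supset C_F$ be the centre of $R_F$. We use the following facts from \cite[\S\S3--4]{BB66}, \cite[Chapter III]{AMRT75}, \cite[Chapter III]{Sat80} and \cite[Chapters 4--7]{Pin90}.

\begin{itemize}
\item[(B1)] A point $x\in F$ has a basis of connected open neighbourhoods $\cU\subset{\rm St}(F)$ which are stable under $\Gamma_x$ and disjoint from $\gamma\,\cU$ for $\gamma\notin\Gamma_x$. We call them \emph{small}. The group $\Gamma_x$ fixes $F$ pointwise. The $P_F$-equivariant projection $\rho_F\colon D\to F$ extends to ${\rm St}(F)$, satisfies $\rho_F\rho_{F'}=\rho_F$ for $F'\ge F$, and induces a holomorphic map $\Gamma_x\backslash\cU\to F$.

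\item[(B2)] As a Siegel domain, $D\subset U_{F,\CC}\times\CC^r\times F$, and $\rho_F$ is the last projection. The group $U_{F,\CC}$ acts by translation on the first coordinate. There is a one-parameter subgroup $a_t(u,v,z)=(e^{2t}u,e^tv,z)$ of $P_F$, with horospherical subgroup $R_F$, and $a_tz\to\rho_F(z)$ in $D^*$ as $t\to+\infty$. Both $a_t$ and $R_{F,\CC}$ fix $\hat F$ pointwise. Every $R_F$-orbit meets the slice $v=0$. This slice is the equivariantly embedded product $Y_F\times F$, where $Y_F=U_F+iC_F$. In its closure, $F$ is $\{\infty\}\times F$.

\item[(B3)] Let $V$ be a representation of $G^{\rm ad}$, and $\mathbb V$ the associated variation of Hodge structure. All elements of $C_F$ have the same monodromy filtration $W^F$ on $V$. Let $\Gamma'_F$ be the centralizer of $U_F$ in $\Gamma\cap P_F$. Then $S'_F=\Gamma'_F\backslash F$ is finite \'etale over a stratum of $\Smin$, and $\gr^{W^F}V$ defines a variation $\mathbb V_F$ on $S'_F$.

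A \emph{branch} at $y\in\Stor$ is a component of the preimage in $D$ of a small polydisc around $y$. The group $\Gamma$ permutes the branches at $y$ transitively. As the polydisc shrinks, a branch converges to a point $x\in F\subset D^*$ above $\varphi(y)$. The branch determines a morphism from the stratum of $y$ to $S'_F$ which lifts $\varphi$ and sends $y$ to the class of $x$. It also identifies the limit variation $\gr^W\mathbb V$ on this stratum with the pullback of $\mathbb V_F$.
\end{itemize}

\section{Construction of mixed Tate motives}\label{sec:motives}

For mixed Tate motives over a number field $k$ we refer to \cite[\S\S1--2]{DG05}. One has ${\rm Ext}^1(\QQ,\QQ(j))=K_{2j-1}(k)_\QQ$ for $j\ge1$.

\begin{defn}
A \emph{Tate lift} of $\xi\in A^n$ consists of a mixed Tate motive $N$ over a number field $k\subset\Qbar$, with $N=W_0N$ and $\gr^W_0N=\QQ$, and a morphism $r\colon N\to H^{2n}(\Smin)(n)$ of systems of realizations (de Rham, $\ell$-adic, and Hodge at each embedding of $k$), such that
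\begin{itemize}
\item[(1)] $\varphi^*r$ sends $1\in\gr_0^WN$ to $\theta(\xi)$;
\item[(2)] the class of $N/W_{-4}N$ in ${\rm Ext}^1(\QQ,\QQ(1)^a)=(k^\times_\QQ)^a$ lies in $(\mathcal O^\times_{k,\QQ})^a$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:motive}
Every $\xi\in A^n$ has a Tate lift.
\end{thm}

\subsection{Degenerating Higgs bundles}

A \emph{pair} is a smooth projective variety $Z$ with a simple normal crossing divisor, whose complement we denote by $Z^\circ$. A morphism of pairs $T\to Z$ must send each component of $T^\circ$ into a single stratum, possibly a boundary stratum. It then sends every stratum into a stratum. We define everything componentwise, and so may take pairs to be connected.

Let $\cP(Z)$ be the category of graded logarithmic Higgs bundles on $Z$ which, over $\CC$, are the Hodge graded of the canonical extension of a polarizable complex variation of Hodge structure on $Z^\circ$ with unipotent local monodromy. We recall three facts.

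\begin{itemize}
\item[(H1)] Over $\CC$, morphisms of these Higgs bundles are the same as morphisms of variations. This is the Hodge--de Rham degeneration \cite{Sai90} for $H^0$ of the internal Hom. Hence $\cP(Z)$ is a semisimple abelian category, whose simple objects have endomorphism ring $\Qbar$.
\item[(H2)] Let $B\in\cP(Z)$, $w\in\ZZ$, and let $T\to Z$ be a morphism of pairs. Take the sum of the residues of the Higgs field along the divisors containing the image of $T$. Its monodromy filtration $W^T$, centred at $w$, consists of subbundles of $B_T$. The graded pieces lie in $\cP(T)$, and are the Higgs bundles of the limit variations.
\item[(H3)] For $T'\to T\to Z$, the filtration $W^T$ induces on $\gr^{W^{T'}}B_{T'}$ a filtration by subobjects in $\cP(T')$. The filtration $W^{T'}$ induces on $(\gr_m^{W^T}B_T)_{T'}$ its monodromy filtration centred at $m$.
\end{itemize}
The last two are Schmid's theorems on limit mixed Hodge structures \cite{Sch73} and the theorem on relative monodromy filtrations \cite[Theorem 3.3]{CK82}; see also \cite{Kas86}. They pass to the Hodge graded because morphisms of mixed Hodge structures are strict.

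The Higgs field of $B$ does not restrict to a boundary stratum. Only its graded pieces do. To obtain categories with exact pullback functors we therefore keep track of all restrictions at once.

An object of $\cD(Z)$ is a graded vector bundle $B$ on $Z$ together with, for every morphism of pairs $T\to Z$, a finite filtration $W^T$ of $B_T$ by graded subbundles and a graded logarithmic Higgs field on each $\gr_m^{W^T}B_T$. No compatibility is required. Morphisms are bundle maps respecting all the data. A sequence is exact if it is exact on every $\gr^{W^T}$. This is a $\Qbar$-linear exact category, with obvious exact pullback functors. By (H2) there are fully faithful functors $\iota_w\colon\cP(Z)\to\cD(Z)$, for $w\in\ZZ$.

Let $\cC(Z)\subset\cD(Z)$ be the full subcategory of those $B$ such that, for every $T\to Z$, the object $B_T\in\cD(T)$ has a finite admissible filtration whose $w$-th graded piece lies in $\iota_w\cP(T)$. This filtration must be $W^T$, so it is functorial. The categories $\cC(Z)$ are stable under pullback. They contain $\iota_w\cP(Z)$, by (H3).

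\begin{lem}\label{lem:free}
The category $\cC(Z)$ is exact, and $\gr^{W^Z}$ induces an equivalence $K(\cC(Z))\simeq\bigoplus_wK(\cP(Z))$. Thus $K(\cC(Z))$ is a free $K(\Qbar)$-module with generators in degree $0$.
\end{lem}

\begin{proof}
Let $B\to B''$ be an admissible epimorphism of $\cD(Z)$ between objects of $\cC(Z)$. Over each $T$ the maps $\gr_wB_T\to\gr_wB''_T$ are surjections in $\cP(T)$, so they split. By the $3\times3$ lemma the kernels of $W_wB_T\to W_wB_T''$ form a filtration of the required kind. So the kernel lies in $\cC(Z)$. The same holds for cokernels of admissible monomorphisms, and $\cC(Z)$ is exact.

By descending induction on $w$, the subobjects $W^Z_wB$ lie in $\cC(Z)$. They filter the identity functor by exact functors, and Quillen's additivity theorem \cite[\S3]{Qui73} gives the equivalence. The last assertion follows from (H1).
\end{proof}

\subsection{Gluing over the minimal compactification}

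Fix a representation $V$ of $G^{\rm ad}$. Let $\sE\in\cC(\Stor)$ be the image under $\iota_0$ of the Higgs bundle $\bigoplus_i[\gr^iV]^{\rm can}$. In this subsection we allow isomorphisms defined over $\CC$.

Let $p_0,p_1\colon Z\to\Stor$ be morphisms of pairs with $\varphi p_0=\varphi p_1$. Choose $z\in Z^\circ$ and branches at $p_0(z)$ and $p_1(z)$ with the same limit $x\in F$. By (B3) they give two maps $Z^\circ\to S'_F$ lifting the same map to $\Smin$. These agree at $z$, hence everywhere. By (B3) and (H1) we obtain an isomorphism
\[
g\colon\gr^{W^Z}p_0^*\sE\xrightarrow{\ \sim\ }\gr^{W^Z}p_1^*\sE .
\]
We call such an isomorphism a \emph{gluing}. Moving the branches along a path shows that the set of gluings does not depend on $z$. In terms of arbitrary branches, with limits $x_0$ and $x_1$, the gluings are the maps induced by the $\gamma\in\Gamma$ with $\gamma x_0=x_1$. So gluings are closed under composition and inversion. If $p_0=p_1$, their eigenvalues are eigenvalues of elements of $\Gamma$ on $V$, hence algebraic units.

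\begin{lem}\label{lem:special}
Let $g$ be a gluing over $Z$, and $T\to Z$ a morphism of pairs. There is a gluing $g'$ over $T$ which respects $W^Z$ and induces the same map as $g$ on $\gr^{W^Z}\gr^{W^T}=\gr^{W^T}\gr^{W^Z}$.
\end{lem}

\begin{proof}
Take $t\in T^\circ$ and branches $\beta_i$ at $p_i(t)$ with the same limit $x$. Shrink them so that their closures lie in a small neighbourhood $\cU$ of $x$. Take $z\in Z^\circ$ near the image of $t$, and branches at $p_i(z)$ inside $\beta_i$. Their limits $x_i\in F_i$ lie in $\cU$. In these branches $W^Z$ is $W^{F_i}$, and $g$ is induced by some $\gamma\in\Gamma$ with $\gamma x_0=x_1$. By (B1), $\gamma x=x$. So $\gamma$ also induces a gluing $g'$ over $T$. It carries $W^{F_0}$ to $W^{F_1}$, and both gluings induce $\gamma$ on the bigraded pieces of $V$.
\end{proof}

Choose a proper hypercover $Z_\bullet\to\Smin$ by pairs, with $Z_0=\Stor$, whose face maps are morphisms of pairs. It is built by the induction of \cite[6.2.5]{Del74}. At each step one also resolves the preimages of those boundary divisors of the faces which do not contain the image. Put $L^m=K_0(\cC(Z_m))_\QQ$. By Lemma~\ref{lem:free}, $K_1(\cC(Z_m))_\QQ=L^m\otimes\Qbar^\times$. The spectral sequence of $K(\cC(Z_\bullet))_\QQ$ thus has a differential
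\[
d_2\colon H^0(L^\bullet)\to H^2(L^\bullet)\otimes\Qbar^\times .
\]

\begin{prop}\label{prop:unit}
The class $[\sE]$ lies in $H^0(L^\bullet)$, and $d_2[\sE]\in H^2(L^\bullet)\otimes\overline{\ZZ}^\times$.
\end{prop}

\begin{proof}
Choose a gluing $g$ on each component $Z$ of $Z_1$. Objects of $\cP(Z)$ which are isomorphic over $\CC$ are isomorphic over $\Qbar$. This gives the first assertion.

The gluing defines a path
\[
p_0^*\sE\ \sim\ \gr^{W^Z}p_0^*\sE\ \xrightarrow{\ g\ }\ \gr^{W^Z}p_1^*\sE\ \sim\ p_1^*\sE
\]
in the $K$-theory space over $\CC$. On a component $T$ of $Z_2$ the three pullbacks of these paths form a loop. Replacing $g$ by an isomorphism over $\Qbar$ changes these loops by the coboundary of an element of $L^1\otimes\CC^\times$. So they represent the image of $d_2[\sE]$ in $H^2(L^\bullet)\otimes\CC^\times$.

By Lemma~\ref{lem:free} we may compute the loop on $T$ after applying $\gr^{W^T}$. The path from a filtered object to its associated graded is natural for filtered isomorphisms. Hence, by Lemma~\ref{lem:special}, each of the three paths becomes the path of a gluing over $T$. The loop is therefore the class in $K_1$ of an automorphism which is a gluing. Its determinant on each multiplicity space is a unit.
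\end{proof}

\subsection{Proof of Theorem~\ref{thm:motive}}

Tate lifts can be added, by fibre product over $\QQ$, and multiplied, by tensor product. By Lemma~\ref{lem:gen} we may assume that $\xi=ch_n(\gr^iV)$, with $n\ge1$.

We work in the stable $\infty$-category of rational motives over $\Qbar$, and write $h(Z)$ for the cohomological motive of $Z$. Rational $K$-theory is represented by a commutative algebra $\mathbf K$, which the Chern character identifies with $\bigoplus_{j\in\ZZ}\QQ(j)[2j]$ \cite[\S\S13--16]{CD19}. The $K$-theory of a $\Qbar$-linear exact category is functorially a $K(\Qbar)$-module \cite{BGT14}. Put
\[
\cN^m=K(\cC(Z_m))_\QQ\otimes_{K(\Qbar)_\QQ}\mathbf K .
\]
The exact functor $B\mapsto B^i$ to vector bundles gives morphisms, compatible with the face maps,
\[
\cN^m\to h(Z_m)\otimes\mathbf K\to h(Z_m)(n)[2n].
\]
By Lemma~\ref{lem:free}, $\cN^m\simeq L^m\otimes\bigoplus_j\QQ(j)[2j]$ for each $m$, and the summand $[B]\otimes\QQ(0)$ maps by $ch_n(B^i)$. Let $\Tot$ be the homotopy limit over the face maps in degrees $m\le 2n+2$. We obtain an ind-Tate object $\cN=\Tot\cN^\bullet$ and a morphism
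\[
\cN\to\Tot h(Z_\bullet)(n)[2n].
\]
By cohomological descent, the realizations of the target have $H^0=H^{2n}(\Smin)(n)$.

In ind-mixed Tate motives there is a spectral sequence $E_1^{m,-2j}=L^m(j)\Rightarrow H^{m-2j}(\cN)$. Different rows have different weights, so it degenerates at $E_2$. Hence $\gr^W_{-2j}H^0(\cN)=H^{2j}(L^\bullet)(j)$. By Proposition~\ref{prop:unit}, $[\sE]$ is an element of $\gr_0^WH^0(\cN)$. Projection to $m=0$ shows that it maps to $\theta(\xi)$.

The Kummer class of $[\sE]$ in $H^0(\cN)/W_{-4}$ is $\pm d_2[\sE]$. Indeed, the mapping spectrum from $\QQ$ to $\cN^m$ is $K(\cC(Z_m))_\QQ$, functorially in $m$. The groups $K_0(\Qbar)_\QQ$ and $K_1(\Qbar)_\QQ$ are exactly the parts of Adams weight $0$ and $1$. So the mapping spectrum to $W_0\cN^m/W_{-4}\cN^m$ is $\tau_{\le1}K(\cC(Z_m))_\QQ$, and the weight filtration induces the Postnikov filtration. The two connecting maps therefore agree.

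Write $\cN$ as a filtered colimit of compact Tate objects $\cN_\alpha$. For large $\alpha$, the class $[\sE]$ comes from an element of $\gr_0^WH^0(\cN_\alpha)$ whose Kummer class is a unit. Let $N$ be the pullback of $W_0H^0(\cN_\alpha)$ along this element. The morphism $\cN_\alpha\to\Tot h(Z_\bullet)(n)[2n]$ between compact motives descends to a number field. Its realizations \cite{Hub00} give $r$. \qed

\section{Construction of the $\ell$-adic lifts}\label{sec:ladic}

An $\ell$-adic representation is \emph{of Tate type} if, for some open subgroup of the Galois group, all its composition factors are Tate twists of the trivial representation. Let $H^{2n}_{\rm Tate}$ be the largest subspace of $H^{2n}(\Smin,\QQ_\ell(n))$ which is stable under an open subgroup and is of Tate type. These subspaces are preserved by $G_E$, by pullbacks and by cup products.

\begin{prop}\label{prop:cw}
Each $\xi\in A^n$ has exactly one lift in $H^{2n}_{\rm Tate}$ which is fixed by an open subgroup of $D_w$.
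\end{prop}

\begin{proof}
By \eqref{eq:ker}, the difference of two such lifts lies in $W_{-1}\cap H^{2n}_{\rm Tate}$. The composition factors of this space are $\QQ_\ell(j)$ with $j>0$. They have no invariants under open subgroups of $D_w$, so the difference is $0$.

Let $(N,r)$ be a Tate lift over $k$, and $\Phi\in D_w\cap G_k$ a Frobenius element. There is a unique $\Phi$-invariant $c\in N_\ell$ above $1\in\gr_0^W$. Inertia acts unipotently on $N_\ell$, hence through a monodromy operator $\nu\colon N_\ell(1)\to N_\ell$. The vector $\nu(c)$ lies in the eigenspace of $\Phi$ of weight $-2$, which injects into $N_\ell/W_{-4}$. This quotient is unramified at $w$, because its Kummer class is a unit and $w\nmid\ell$. So $\nu(c)=0$, and $r(c)$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Define $c_w(\xi)$ by Proposition~\ref{prop:cw}. Uniqueness transfers the formal properties of $\theta$ to $c_w$. Thus $c_w$ is a ring homomorphism, it commutes with change of level, change of Shimura datum and translation by $G(\mathbf A_f)$, and $\sigma c_w(\xi)=c_{\sigma w}(\sigma\xi)$.

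A Hecke operator is $\pi_{2*}\pi_1^*$, for two finite maps $\pi_1,\pi_2$ from a minimal compactification of deeper level. Since $\pi_1^*c_w(\xi)=\pi_2^*c_w(\xi)$, it multiplies $c_w(\xi)$ by its degree. Conversely, the volume eigenspace is contained in $H^{2n}_{\rm Tate}$ by Proposition~\ref{prop:hecke}. This gives the uniqueness asserted in the theorem.
\end{proof}

\section{Chern classes at the archimedean place}\label{sec:arch}

In this section $G^{\rm ad}$ is $\QQ$-simple and isotropic. We omit Tate twists, and work on one component $\Gamma\backslash D^*$ at a time. A form on $D$ is \emph{bounded} if its norm for the invariant metric is bounded.

\subsection{Controlled forms}

Following \cite{GP02,Loo17}, call a smooth form on $S$ \emph{controlled} if, near each $x\in F\subset D^*$, it is the pullback under $\rho_F$ of a smooth form defined near $x$ in $F$. This defines a complex of sheaves on $\Smin$. Global controlled forms are bounded, since $d\rho_F$ is bounded and $\Smin$ is compact. The use of bounded forms in this setting goes back to Zucker \cite{Zuc01}.

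\begin{lem}\label{lem:control}
{\rm(i)} The controlled forms are a soft resolution of the constant sheaf on $\Smin$. A closed controlled form of Hodge level $\ge n$ has its class in $\Fil^n$.

{\rm(ii)} There is a $\Gamma$-equivariant, locally finite partition of unity $(\phi_F)$ on $D^*$ by controlled functions, with uniformly bounded $d\phi_F$, such that ${\rm supp}\,\phi_F\subset{\rm St}(F)$, and the supports of $\phi_F$ and $\phi_{F'}$ meet only if $F\le F'$ or $F'\le F$.
\end{lem}

\begin{proof}
(i) By (B1), the restriction of the complex to a stratum is the de Rham complex of that stratum. So it is a resolution, and its terms are successive extensions of soft sheaves. A controlled form is locally a pullback under a holomorphic map from $\Smin$ to a manifold. It therefore pulls back compatibly to all the $Z_m$, with the same Hodge level. The complex of forms on $Z_\bullet$ computes the Hodge filtration \cite[\S8]{Del74}.

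(ii) Fix a metric on $\Smin$. For each $x\in D^*$ choose, equivariantly, a number $r_x>0$ and small neighbourhoods $\cV_x\subset\cU_x$. We require that the image of $\cU_x$ contain the ball of radius $3r_x$ about the image of $x$, and that the image of $\cV_x$ lie in the ball of radius $r_x$. If $\cV_x$ meets $\cV_{x'}$ and $r_{x'}\le r_x$, then the connected set $\cV_{x'}$ lies in $\Gamma\cU_x$, hence in $\cU_x$. So the components of $x$ and $x'$ are comparable. By (i), there is a controlled partition of unity subordinate to a finite cover of $\Smin$ by images of sets $\cV_x$. Squaring and renormalizing makes it nonnegative. Lift its members to the corresponding $\cV_x$ and their translates, and let $\phi_F$ be the sum of the lifts centred at points of $F$.
\end{proof}

\subsection{Invariant forms on pairs of opposite parabolics}

Let $\hX^c$ be the complex conjugate of $\hX$, and let $O=G_\CC/M\subset\hX\times\hX^c$ be the open orbit. The fibre $O_z$ over $z\in\hX$ is an affine space. For $z\in D$ it contains $\bar D$ as a compact convex set; this is the Harish-Chandra realization centred at $z$. Each $\bar F$ is a convex subset of it. The embedding $O_{Y_F}\times O_F\subset O$ of (B2) is affine on fibres. In particular, convex combinations in $\bar F\subset O_z$ depend only on $\rho_F(z)$.

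The torsor $G_\CC\to O$ has a canonical invariant connection. Let $\omega_\xi$ be its Chern--Weil form attached to $\xi\in A^n$. It is the invariant holomorphic form on $O$ in the class of $\xi$, and it has degree $n$ in each of the two factors. Consider a chart $(Z,Z')\mapsto\exp Z\exp Z'\cdot o$, with $Z,Z'$ in the two opposite abelian nilradicals at $o\in O$. Here $Z$ is a coordinate on $\hX$, $Z'$ is an affine coordinate on the fibres, and the connection form is
\begin{equation}\label{eq:conn}
[dZ,Z'].
\end{equation}

\begin{lem}\label{lem:basic}
On $O\cap(D\times\hat F^c)$, the form $\omega_\xi$ is the pullback of $\omega_{\xi|\hat F}$ under $(z,y)\mapsto(\rho_F(z),y)$.
\end{lem}

\begin{proof}
Using $R_F$, we may assume that $z=(u,0,z')$. Conjugate $a_t$ by the translation by $u$. The resulting subgroup of $G^{\rm ad}(\CC)$ fixes $(\{u\}\times F)\times\hat F^c$ pointwise, and acts with positive weights on $\ker d\rho_F$ at $z$. By invariance, contraction with $\ker d\rho_F$ kills the restriction of $\omega_\xi$. On $\{(u,\infty)\}\times O_F$ the form is $\omega_{\xi|\hat F}$.
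\end{proof}

\begin{lem}\label{lem:borel}
Map $[0,1]\times C^1_F$ to $O_{Y_F}$ by $(s,v)\mapsto(iv,(1-s)iv+s\infty)$, the convex combination being taken in the fibre over $iv$. For $\xi'\in H^{2j}(\hat Y_F,\QQ)$ with $j\ge1$, the pullback of $\omega_{\xi'}$ is
\[
\frac{1}{(j-1)!}\Big(\frac{i}{2\pi}\Big)^j(s^2-1)^{j-1}\,ds\wedge b(\xi'),
\]
where $b$ has the properties stated in the introduction. This form is purely imaginary.
\end{lem}

\begin{proof}
Let $H={\rm Aut}(C_F)^+$, with Cartan decomposition $\mathfrak k\oplus\mathfrak s$. It is a real form of the stabilizer of $o=(0,\infty)$. By \eqref{eq:conn}, the pulled back connection is affine in $s$ and has no $ds$-component. At $s=1$ it is the trivial connection on $C_F\times H_\CC$. Its pullback to an orbit $H$ is the Maurer--Cartan form. At $s=0$ it is the canonical connection of the symmetric space $Y_F$, restricted to the totally geodesic subspace $iC_F$. Its pullback is the $\mathfrak k$-component of the Maurer--Cartan form. The difference is $\vartheta$, so the curvature is $ds\wedge\vartheta+(s^2-1)\vartheta^2$.

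Since $\tr\vartheta^{2j}=0$, this gives the formula for $\xi'=ch_j(\cW)$. These classes span $H^{2j}(\hat Y_F,\QQ)$, so $b$ is well defined. It kills products because $ds\wedge ds=0$. Finally, $\mathfrak s$ acts on the fibre of $\cW$ by matrices which are Hermitian for a suitable scalar product. Hence the conjugate of $\tr\vartheta^{2j-1}$ is $(-1)^{j-1}\tr\vartheta^{2j-1}$.
\end{proof}

\subsection{The class $c_\infty(\xi)$}

Fix $\xi\in A^n$. For smooth maps $y_0,\dots,y_k\colon D\to\bar D$, let $\omega(y_0,\dots,y_k)$ be the pullback of $\omega_\xi$ to $\Delta^k\times D$ under
\[
(t,z)\mapsto\Big(z,\sum t_jy_j(z)\Big),
\]
the sum being taken in $O_z$. Let $\sT(y_0,\dots,y_k)$ be its integral over $\Delta^k$. By Stokes' formula,
\begin{equation}\label{eq:stokes}
d\sT(y_0,y_1)=\omega(y_1)-\omega(y_0),\qquad \sT(y_0,y_2)=\sT(y_0,y_1)+\sT(y_1,y_2)\pm d\sT(y_0,y_1,y_2).
\end{equation}
The form $\omega(\id)$ is the invariant form attached to $\xi$, and is real. Define a $\Gamma$-equivariant map by
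\[
\pi(z)=\sum_F\phi_F(z)\rho_F(z)\in\bar D\subset O_z .
\]

All the forms above are bounded when each $y_j$ is $\pi$ or some $\rho_F$ (including $\rho_D=\id$). Indeed, it is enough that the $1$-jets of the $G^+$-conjugates of $y_j$ at a base point stay in a compact set. This holds uniformly for the $\rho_F$, since there are finitely many $G^+$-orbits of components and $P_F\backslash G^+$ is compact. It follows for $\pi$ since the $d\phi_F$ are bounded.

\begin{prop}\label{prop:cinf}
The form $\omega(\pi)$ is controlled. Its class $c_\infty(\xi)$ is the only lift of $\xi$ which lies in $\Fil^nH^{2n}(\Smin,\CC)$ and in the volume eigenspace.
\end{prop}

\begin{proof}
Near $x\in F$, only the $\phi_{F'}$ with $F'\le F$ are nonzero. So $\pi$ takes values in $\bar F$ and factors through $\rho_F$ there. By Lemma~\ref{lem:basic}, $\omega(\pi)$ is controlled. It has Hodge level $\ge n$, so its class lies in $\Fil^n$.

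The form $\sT(\id,\pi)$ and its differential $\omega(\pi)-\omega(\id)$ are bounded, hence of Poincar\'e growth on $\Stor$. Such forms have no residue as currents \cite[\S1]{Mum77}. So $c_\infty(\xi)$ is a lift.

If $\pi'$ comes from another partition of unity, then $\sT(\pi,\pi')$ is controlled, again by Lemma~\ref{lem:basic}. So the class is independent of the partition. It is therefore compatible with change of level and with translations, and lies in the volume eigenspace. By Proposition~\ref{prop:hecke}, $\Fil^n\cap W_{2n-1}=0$ in this eigenspace. Uniqueness follows from \eqref{eq:ker}.
\end{proof}

\begin{thm}\label{thm:real}
The class $c_\infty(\xi)$ is real if and only if $\tau_F(\xi)=0$ for all $F\ne D$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:real}: necessity}

Suppose that $\Imm\omega(\pi)=d\eta$, with $\eta$ real and controlled. Then
\[
\alpha=\Imm\sT(\id,\pi)-\eta
\]
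is a closed, bounded, $\Gamma$-invariant form of odd degree $2n-1$. Fix $F\ne D$. By \eqref{eq:stokes},
\begin{equation}\label{eq:alpha}
\alpha=\Imm\sT(\id,\rho_F)+\varepsilon+d\mu,\qquad \varepsilon=\Imm\sT(\rho_F,\pi)-\eta .
\end{equation}
The forms $\varepsilon$, $\mu$ and $d\mu$ are bounded and invariant under $\Gamma\cap P_F$. By Lemma~\ref{lem:basic}, $\varepsilon$ is a pullback under $\rho_F$ near each point of $F$.

Let $\tau$ be the restriction of the $P_F$-invariant form $\Imm\sT(\id,\rho_F)$ to $iC_F^1\times F$. By Lemma~\ref{lem:borel}, it is obtained from $\tau_F(\xi)$ by multiplying each K\"unneth component by a nonzero constant. Each component has positive degree along $C_F^1$. We must show that $\tau=0$.

Let $P^1$ be the identity component of the subgroup of $P_F$ acting on $U_F$ with determinant $1$. Then $\Gamma^1=\Gamma\cap P^1$ is a lattice in $P^1$. Fix $z\in iC^1_F\times F$. For a bounded $\Gamma^1$-invariant $(2n-1)$-form $\beta$, put
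\[
\Lambda_t(\beta)=\int_{\Gamma^1\backslash P^1}\big\langle(pa_t)^*\beta,\tau\big\rangle_z\,dp .
\]
Here $dp$ has mass $1$, and the scalar product is taken at $z$ after restriction to $iC_F^1\times F$.

There is a second description of $\Lambda_t$. Average $\beta$ over the compact quotient $(\Gamma\cap R_F)\backslash R_F$, and restrict the result to the Riemannian product $iC_F\times F=\RR\times(iC^1_F\times F)$. It descends to a bounded form $\bar\beta$ on $\RR\times\mathcal M$, where $\mathcal M$ is the quotient of $iC_F^1\times F$ by the image of $\Gamma^1$ in $P^1/R_F$. The manifold $\mathcal M$ is complete and has finite volume. Up to a constant,
\[
\Lambda_t(\beta)=\int_{\{t\}\times\mathcal M}\bar\beta\wedge*\tau .
\]
The invariant form $*\tau$ is closed. On a complete manifold, Stokes' formula holds for integrable forms with integrable differential \cite{Gaf54}. Hence $\Lambda_t(d\mu)=0$, and $\Lambda_t(\alpha)$ is independent of $t$. We compute its two limits.

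As $t\to+\infty$, the point $pa_tz$ converges to a point of $F$. For each $p$ the integrand of $\Lambda_t(\varepsilon)$ is therefore eventually zero. By dominated convergence and \eqref{eq:alpha}, $\Lambda_t(\alpha)\to|\tau|^2$.

For the other limit, consider the bounded continuous function $\psi(g)=\langle g^*\alpha,\tau\rangle_z$ on $\Gamma\backslash G^+$. The lattice $\Gamma$ is irreducible and $G^+$ has no compact factors, so $a_t$ is mixing. Consequently, as $t\to-\infty$, the translates by $a_t$ of each compact orbit $\Gamma pR_F$ become equidistributed in $\Gamma\backslash G^+$. This is Margulis' theorem on expanding horospheres; see \cite[Proposition 2.2.1]{KM96}. So $\Lambda_t(\alpha)\to\int\psi$. The geodesic symmetry $s_z$ lies in $G^+$, and $\psi(gs_z)=-\psi(g)$ because $\alpha$ has odd degree. Hence $\int\psi=0$, and $\tau=0$. \qed

\subsection{Proof of Theorem~\ref{thm:real}: sufficiency}

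Let $\bF=(F_0>\dots>F_k)$ be a chain of rational boundary components, with simplex $\Delta_\bF$. The group $Q_\bF=\bigcap P_{F_j}$ is a rational parabolic subgroup of $G^+$. Let $Q^1_\bF$ be the common kernel of the characters $|\det_{U_{F_j}}|$. It contains the stabilizer of $\bF$ in $\Gamma$.

For $F\ne D$ choose, $\Gamma$-equivariantly, functions $h_F\colon D\to\RR$ with $h_F(pz)=h_F(z)+\log|\det_{U_F}p|$ for $p\in P_F$. Consider the horospherical decomposition $D=N\times\mathfrak a\times X_\bF$ attached to $Q_\bF$. An \emph{$\bF$-leaf} is a slice $\{u\}\times\{a\}\times X_\bF$ on which all the $h_{F_j}$ vanish. The group $Q_\bF^1$ permutes the $\bF$-leaves transitively. If $\bF'\subset\bF$, every $\bF$-leaf lies in an $\bF'$-leaf. The $(F)$-leaves are the $R_F$-translates of $iC^1_F\times F$, for a suitable choice of the orbit $C^1_F$.

Let $I_\bF$ be the complex of real forms on $F_0$ which are fixed by $Q^1_\bF$ and generate a finite-dimensional unipotent representation of $Q_\bF$. We view them as forms on $D$ through $\rho_{F_0}$. Let $J_\bF\subset I_\bF$ be the subcomplex of forms whose restriction to the $\bF$-leaves is zero. Then $J_{\bF'}\subset J_\bF$ for $\bF'\subset\bF$.

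\begin{lem}\label{lem:acyclic}
The complex $J_\bF$ is acyclic.
\end{lem}

\begin{proof}
Let $Q'$ be the image of $Q_\bF$ in ${\rm Aut}(F_0)$, with horospherical decomposition $F_0=N'\times\mathfrak a'\times X'$. An $\bF$-leaf maps submersively onto a slice $X'$. The complex $I_\bF$ is the relative Lie algebra complex of $Q'$ with coefficients in the polynomials $\RR[\mathfrak a']$. The algebra $\mathfrak a'$ acts with nonzero weights on $\Lambda^{>0}\mathfrak n'^*$, and locally nilpotently on $\RR[\mathfrak a']$. So
\[
H^*(\mathfrak a'\oplus\mathfrak n',\RR[\mathfrak a'])=H^*(\mathfrak a',\RR[\mathfrak a'])=\RR .
\]
By the Hochschild--Serre spectral sequence, restriction from $I_\bF$ to the invariant forms on $X'$ is a quasi-isomorphism. It is surjective, with kernel $J_\bF$.
\end{proof}

Let $\Omega(\Delta)$ denote the polynomial forms on a simplex. Let $J$ be the complex of $\Gamma$-equivariant families $\eta_\bF\in\Omega(\Delta_\bF)\otimes J_\bF$ which are compatible with restriction to faces. Filter $J$ by the length of the chains. Compatible polynomial forms on the boundary of a simplex extend to the simplex. So the graded pieces are products of complexes $\Omega(\Delta_\bF,\partial\Delta_\bF)\otimes J_\bF$. By Lemma~\ref{lem:acyclic}, $J$ is acyclic.

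A family in $J$ defines a controlled form, by substituting the $\phi_F$ for the barycentric coordinates. Indeed, near $x\in F$ the relevant components form a chain with $F_0\le F$, by Lemma~\ref{lem:control}(ii). This substitution commutes with $d$.

Now assume that all $\tau_F(\xi)$ vanish, and put $\omega_\bF=\omega(\rho_{F_0},\dots,\rho_{F_k})$. Substitution turns this closed family into $\omega(\pi)$. It is thus enough to show that $(\Imm\omega_\bF)$ lies in $J$. The form $\omega_\bF$ is polynomial on $\Delta_\bF$ and $Q_\bF$-invariant. It comes from $F_0$ by Lemma~\ref{lem:basic}. It remains to prove that, over each $\bF$-leaf, it equals the real form $\omega(\id)$.

Adding $D$ to a chain does not change the leaves, so we may assume that $F_0=D$. We argue by induction on $k$, the case $k=0$ being trivial. We may assume that the leaf lies in $iC^1_{F_1}\times F_1$. For $z=(u,z')$ in it,
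\[
\sum_jt_j\rho_{F_j}(z)=\Big((1-s)u+s\infty,\ \ (t_0+t_1)z'+\sum_{j\ge2}t_j\rho_{F_j}(z')\Big),\qquad s=1-t_0 .
\]
Since $\tau_{F_1}(\xi)=0$, Lemma~\ref{lem:borel} shows that the pullback of $\omega_\xi$ to $([0,1]\times C^1_{F_1})\times O_{F_1}$ comes from $O_{F_1}$. So we may replace $s$ by $1-t_0-t_1$ without changing the form. The new map is the one attached to the chain with $F_1$ omitted, at the point $(t_0+t_1,t_2,\dots,t_k)$. The induction hypothesis applies. \qed

\section{Comparison of the places}\label{sec:compare}

Let $G^{\rm ad}$ be $\QQ$-simple. If it is anisotropic, then $\Smin=\Stor$ and Theorem~\ref{thm:B} is trivial. We assume that it is isotropic.

Let $\sigma\in{\rm Aut}(\CC)$. By the theorem of Borovoi and Milne, ${}^\sigma S$ is a Shimura variety for an inner form of $G$, with compact dual ${}^\sigma\hX$. The identification is compatible with the towers and with automorphic bundles and their connections \cite[II.4, III.5]{Mil90}. Canonical extensions of Hodge bundles are characterized algebraically, so by Lemma~\ref{lem:gen} it is also compatible with $\theta$.

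\begin{lem}\label{lem:conj}
If $\xi$ satisfies {\rm(d)} on $S$, then ${}^\sigma\xi$ satisfies {\rm(d)} on ${}^\sigma S$.
\end{lem}

\begin{proof}
A flag variety has a split model over $\QQ$. So there is an isomorphism ${}^\sigma\hX\simeq\hX$ carrying ${}^\sigma\xi$ to $\xi$. After composing with an element of $G(\CC)$, it also identifies the two symmetric domains. The map $\tau_F$ makes sense for any real boundary component, and its kernel depends only on the $G^+$-orbit of $F$. We must check that the same orbits contain rational components for $S$ and for ${}^\sigma S$.

The orbit of $F$ is determined by the ranks of the irreducible factors of $C_F$, one for each factor of $D$. For rational $F$ these ranks are equal, because the simple factors of the Jordan algebra $U_F$ are Galois conjugate. So the orbit is determined by $\dim F$. Finally, conjugation preserves the stratification of $\Smin$. It can be read off from the tower, since the dimension of the $\ell$-adic inertia group increases strictly with the depth of the stratum.
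\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $\xi\ne0$. Let $(N,r)$ be a Tate lift over $k$. The Hodge realization of mixed Tate motives over $k$, taken at all embeddings, is fully faithful, and its image is stable under subobjects \cite[Proposition 2.14]{DG05}. So $\ker r$ is a submotive, and we may assume that $r$ is injective. Consider the condition
\begin{itemize}
\item[(s)] the projection $N\to\QQ$ splits.
\end{itemize}

If (s) fails, take the least $j\ge1$ such that $N/W_{-2j-2}\to\QQ$ does not split. This quotient contains a nonsplit extension $N'$ of $\QQ$ by some $\QQ(j)^a$, with class
\[
0\ne e\in K_{2j-1}(\mathcal O_k)_\QQ^a .
\]
For $j=1$ we have used condition (2) of the definition of a Tate lift. On $K_{2j-1}(\mathcal O_k)_\QQ$, the product over all embeddings of the real Hodge regulators is injective, by Dirichlet for $j=1$, and by Borel and Beilinson for $j\ge2$ \cite{Bor74,Bur02}. The $\ell$-adic regulator is injective too, by Kummer theory for $j=1$, and by Soul\'e for $j\ge2$ (\cite{Sou81}; see \cite{Wei05} for an account including $\ell=2$). This remains true over finite extensions of $k$. So if (s) fails, then $N_\ell\to\QQ_\ell$ splits over no open subgroup, and some real Hodge realization of $N\to\QQ$ does not split.

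(s)$\Rightarrow$(b),(c). The realizations of a splitting are a Hodge class and a $G_k$-invariant class in $H^{2n}_{\rm Tate}$. The latter equals every $c_w(\xi)$, by Proposition~\ref{prop:cw}.

(b)$\Rightarrow$(a). If $\sigma\in G_E$ fixes $\xi$, then $\sigma c_w(\xi)=c_{\sigma w}(\xi)=c_w(\xi)$.

(a)$\Rightarrow$(s). By \eqref{eq:ker}, the image of an invariant lift in the cokernel of $r$ lies in $W_{-1}$. It is therefore zero, and the lift splits $N_\ell\to\QQ_\ell$ over an open subgroup.

(c)$\Rightarrow$(d). By \eqref{eq:ker}, at each level at most one lift is a Hodge class. So its two pullbacks under a Hecke correspondence agree, and it lies in the volume eigenspace. By Proposition~\ref{prop:cinf} it is $c_\infty(\xi)$. Now apply Theorem~\ref{thm:real}.

(d)$\Rightarrow$(s). By Lemma~\ref{lem:conj} and Theorem~\ref{thm:real}, the lift $c_\infty({}^\sigma\xi)\in\Fil^n$ is real for every $\sigma$. By the same weight argument it lies in the realization of $N$ at $\sigma$. So all real Hodge realizations of $N\to\QQ$ split.

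It remains to prove unboundedness when (s) fails. The group $G_k$ acts on the affine space of vectors in $N'_\ell$ above $1$ by $x\mapsto\chi(\sigma)^jx+e(\sigma)$, where $\chi$ is the cyclotomic character. There is no fixed point. The image of $G_k$ must contain a nonzero translation. Otherwise it would be abelian, and would fix the unique fixed point of any element with $\chi^j\ne1$. By Chebotarev's theorem, this translation is a limit of Frobenius elements $\Phi$. Their fixed points $e(\Phi)/(1-\chi(\Phi)^j)$ are unbounded, and they are the images of classes $c_w(\xi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We use two facts about the forms $\tr\vartheta^{2j-1}$. On ${\rm SL}_m(\RR)/{\rm SO}(m)$, for the standard representation, the form is nonzero exactly when $j$ is odd and $3\le j\le m$. These are the primitive generators of the cohomology of the compact dual used in \cite[\S10]{Bor74}. On the hyperbolic space of ${\rm Spin}(1,2j-1)$, the form is a nonzero multiple of the volume form for a half-spin representation, because the product of the $2j-1$ anticommuting boosts is a nonzero scalar. It is zero for the vector representation, which extends to orientation reversing isometries.

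(ii) Let $C_F$ be the cone of positive definite $m\times m$ matrices. On $\hat Y_F\times\hat F$ the Hodge bundle is the sum of those of genus $m$ and $g-m$. Hence
\[
\tau_F(f)=\sum_j\pm\tr\vartheta^{2j-1}\otimes\frac{\partial f}{\partial ch_j}\Big|_{R_{g-m}} .
\]
For given odd $j\ge3$, the strongest condition comes from $m=j$. Finally $\partial\lambda_n/\partial ch_3=2\lambda_{n-3}$, which is nonzero in $R_{g-3}$ for $3\le n\le g$.

(i) If $C_F$ is a half-line or a Lorentz cone of odd dimension, then $C^1_F$ is a point or a hyperbolic space of even dimension. It has no invariant forms of odd degree, so $\tau_F=0$.

For every other cone we exhibit a homogeneous bundle on $\hX$ for which some $\tr\vartheta^{2j-1}$ is nonzero on $C^1_F$. Its class $ch_j$ then violates (d). If $D$ is reducible, take $j=1$ and the canonical bundle of one factor of $\hX$. Then $\tr\vartheta$ is a nonzero multiple of $d\log\det$ for the corresponding factor of the cone, and this determinant is not constant on $C_F^1$. If $D$ is irreducible, the remaining cones are listed below \cite{Sat80}. In each case we restrict to the symmetric space of the indicated subgroup.
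\begin{center}
\begin{tabular}{lllll}
type & cone & bundle & subgroup & nontrivial summands\\ \hline
I & ${\rm Herm}_m(\CC)$, $m\ge2$ & tautological & ${\rm Spin}(1,3)$ & half-spin\\
II & ${\rm Herm}_m(\mathbb H)$, $m\ge2$ & tautological & ${\rm Spin}(1,5)$ & half-spin\\
III & ${\rm Sym}_m(\RR)$, $m\ge3$ & tautological & ${\rm SL}_3(\RR)$ & standard\\
IV & Lorentz, dimension $2j$ & spinor & ${\rm Spin}(1,2j-1)$ & half-spin\\
$E_6$ & Lorentz, dimension $8$ & tangent & ${\rm Spin}(1,7)$ & half-spin, vector\\
$E_7$ & ${\rm Herm}_m(\mathbb O)$, $m=2,3$ & tangent & ${\rm Spin}(1,9)$ & half-spin, vector
\end{tabular}
\end{center}
The two facts above show that the form is nonzero in each row.
\end{proof}

\begin{rmks}\label{rmks}
(i) The proof of Theorem~\ref{thm:B} applies to each geometric component separately. If $G^{\rm ad}=\prod G_i$, then $A=\bigotimes A_i$, and $c_w$ is the pullback of $\bigotimes c_{w,i}$ under a finite map. Pulling back to the toroidal compactification in all factors but one, and using the injectivity of $\theta$, one finds that the subalgebra on which $c_w$ is independent of $w$ is the tensor product of the corresponding subalgebras of the $A_i$.

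(ii) The hypothesis $w\nmid\ell$ in Theorem~\ref{thm:A} cannot be dropped; compare \cite[\S1]{Sil20}. On a Hilbert modular surface, take for $\xi$ the class of one factor of $\hX=\mathbb P^1\times\mathbb P^1$. The fibres of $\varphi$ over the cusps are cycles of rational curves, so the kernel \eqref{eq:ker} is a sum of copies of $\QQ_\ell(1)$ over a number field. The obstruction $e$ is a nonzero tuple of units modulo torsion. It stays nonzero in the Kummer theory of every $\ell$-adic field. So for $w\mid\ell$ no lift of $\xi$ is fixed by an open subgroup of $D_w$.
\end{rmks}

\appendix
\section{The volume eigenspace}\label{sec:app}

Choose a prime $q\ne\ell$ at which $G$ is split and the level $K=K_qK^q$ is hyperspecial. Let $H^*(\Smin)_v$ be the generalized eigenspace for the volume character of the spherical Hecke algebra at $q$. The corresponding part of intersection cohomology is determined in \cite[\S2.1]{EH19}. For ordinary cohomology we use the familiar induction over the boundary.

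\begin{prop}\label{prop:hecke}
The representation $H^*(\Smin,\QQ_\ell)_v$ is of Tate type. All Hodge types in $H^*(\Smin,\QQ)_v$ are of the form $(j,j)$.
\end{prop}

\begin{proof}
The second assertion follows from the first, by the Hodge--Tate decomposition \cite{Fal88} of the weight graded pieces. This decomposition is functorial, and the Hecke operators can be expressed through pullbacks and finite group actions.

Fix $\Qbar_\ell\simeq\CC$ and a split maximal torus $T\subset G_{\QQ_q}$. Call a character of the Hecke algebra \emph{regular} if it belongs to the normalized principal series induced from $|\lambda|_q$, where $\lambda\in X^*(T)_\QQ$ pairs with every coroot to a nonzero integer. The volume character is regular, with $\lambda$ the half sum $\rho$ of the positive roots. We prove the following by induction on the semisimple $\QQ$-rank, for Shimura data in the sense of \cite{Pin90} satisfying our convention on the centre.

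\smallskip
\emph{For every irreducible algebraic representation $V$, the regular generalized eigenspaces in $H_c^*(S,V)$ are of Tate type.}
\smallskip

\emph{The boundary.} Let $j\colon S\to\Smin$ be the inclusion. Let $\partial_Q$ be the union of the boundary strata attached to a conjugacy class of parabolics $Q$. Let $L$ be the Levi quotient of $Q$, and $G_1\subset L$ the normal subgroup which carries the boundary Shimura datum. It is split at $q$ and satisfies our convention on the centre. The variety $\partial_Q$ is a disjoint union of finite quotients of Shimura varieties for $G_1$. By Pink's theorem \cite[Theorem 5.3.1]{Pin92}, the pullback of $R^bj_*V$ to these is, Hecke equivariantly, the sheaf attached to an algebraic representation of $G_1$.

Let $\mathcal G$ be $R^bj_*V$ or the constant sheaf. In the limit over $K_q$, the variety $\partial_Q$ maps equivariantly to $Q(\QQ_q)\backslash G(\QQ_q)$, so its cohomology is parabolically induced. Thus the Hecke algebra of $G$ acts on $H^*_c(\partial_Q,\mathcal G)$ through the constant term map to that of $L$. A regular character of $G$ arises only from regular characters of $L$, since the modulus character is trivial on the coroots of $L$. These restrict to regular characters of $G_1$. By induction, the regular part of $H^*_c(\partial_Q,\mathcal G)$ is of Tate type. The kernel of $H^i_c(S,V)\to H^i(S,V)$ is a quotient of $H^{i-1}(\Smin\setminus S,Rj_*V)$. So its regular part is of Tate type.

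\emph{The interior.} Classes in the image of $H^*_c(S,V)\to H^*(S,V)$ are represented by square integrable harmonic forms, and these come from discrete automorphic representations $\Pi$ \cite{BG83}. Suppose that $\Pi_q$ is spherical and regular. Its restriction to the simply connected group $G^{\rm sc}(\QQ_q)$ is unitary, so its spherical function is bounded. Hence the restriction of $\lambda$ lies in the convex hull of the Weyl orbit of $\rho$ \cite[Theorem 4.7.1]{Mac71}. A regular integral weight is conjugate to $\rho$ plus a dominant weight. Comparing lengths, we see that this restriction is conjugate to $\rho$. The spherical function is then $1$, so $G^{\rm sc}(\QQ_q)$ fixes the spherical vector. By strong approximation $\Pi$ is a character. Since $\Pi$ is cohomological, $V$ is a character $\kappa$, and $\kappa\Pi_\infty=1$ on $G(\RR)^+$.

Let $Z$ be the connected centre of $G$. Consider the $z\in Z(\QQ)\cap Z(\RR)^+$ which lie in $K^q$ away from $q$. For these, $\kappa(z)=\Pi_q(z)$ is a rational power of $q$. So for each $\sigma\in{\rm Aut}(\CC)$, the character ${}^\sigma\kappa/\kappa$ takes roots of unity as values on them. By finiteness of the class number, their valuations at $q$ span a subgroup of finite index in $X_*(Z)$. Hence $\kappa$ is defined over $\QQ$. By the reciprocity law, the associated sheaf is a Tate twist over a finite extension. The classes in question are products of its global sections with classes of invariant forms, and the latter are Chern classes of algebraic bundles. They are therefore of Tate type. This completes the induction.

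Finally, $H^*(\Smin,\QQ_\ell)$ is a successive extension of subquotients of $H^*_c(S,\QQ_\ell)$ and of the $H^*_c(\partial_Q,\QQ_\ell)$. We have treated both.
\end{proof}

\end{document}
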